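\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Kbar}{\overline K}
\newcommand{\h}{\hat h_\Phi}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{A sharp quantitative form of the dynamical fundamental inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an endomorphism of $\bP^N$ over a number field or a function field, and let $X$ be a subvariety of degree $D$ and positive canonical height. We show that the points of $X$ with canonical height below $1-\eps$ times Zhang's bound lie on a divisor of degree $O(D(D+R\log(2+R)))$, where $R$ measures the height of $\Phi$ against that of $X$. All constants are explicit. This improves a theorem of Mavraki and Yap, which has a lower threshold and a degree of order $D^2(1+R)^{N+1}$. Our bound involves the ambient dimension only through the linear span of $X$. Among such bounds, its order in $D$ and $R$ is optimal in positive characteristic, and optimal up to the logarithm in characteristic zero.
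\end{abstract}

\maketitle

\section{Introduction}

The dynamical Manin--Mumford and Bogomolov problems concern subvarieties with many preperiodic points, or many points of small canonical height. The first obstruction to having many such points is the height of the subvariety itself.

Let $K$ be a number field, or the function field of a regular projective variety over an algebraically closed field of any characteristic. Let $\Phi$ be an endomorphism of $\bP^N_{\Kbar}$ of degree $d\ge2$, with canonical height $\h$. Let $X\subset\bP^N_{\Kbar}$ be an irreducible subvariety of dimension $r\ge1$ with $\h(X)>0$. By Zhang's fundamental inequality \cite{Zha95,Gub08}, for every $\eps>0$ the set
\begin{equation}\label{eq:zhangset}
\Bigl\{x\in X(\Kbar):\ \h(x)<(1-\eps)\frac{\h(X)}{r+1}\Bigr\}
\end{equation}
is not Zariski dense in $X$. Questions of uniformity require a bound for the degree of its closure.

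Mavraki and Yap \cite[Theorem 1.1]{MY25} gave such a bound for a smaller set, in which $1-\eps$ is replaced by $\frac12(4e)^{-r-1}$. They place this set in a proper subvariety of degree at most
\begin{equation}\label{eq:MY}
3N(r+1)(\deg X)^2\Bigl(1+c(N,d)\,\frac{h(\Phi)+\tau}{\h(X)}\Bigr)^{N+1}.
\end{equation}
Here $c(N,d)$ is explicit, $h(\Phi)$ is the height of the coefficients of $\Phi$, and $\tau$ is $1$ for number fields and $0$ for function fields.

We treat the whole set \eqref{eq:zhangset}, with a bound that is nearly linear in the ratio of heights. Let $\nu\le N$ be the dimension of the linear span of $X$. Let $\delta\le\deg X$ be the least positive integer such that forms of degree $\delta$ generate the ideal of $X$ at its generic point. We measure $\Phi$ by a quantity $H(\Phi)$, defined in \eqref{eq:H} from the oscillation of its Green functions. It satisfies
\begin{equation}\label{eq:Hh}
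H(\Phi)\le3(N+1)d^Nh(\Phi)+7c_2(N,d),
\end{equation}
where $c_2(N,d)$ is the constant of \cite[Theorem 1.1]{MY25}, which vanishes for function fields. Finally, put
\[
\ell(t)=1+\log_d\max\{1,t\}.
\]

\begin{theorem}[Quantitative fundamental inequality]\label{main}
Let $K$, $\Phi$ and $X$ be as above, and let $0<\eps<1$. Set
\[
\mu=\frac{\h(X)}{r+1},\qquad R=\frac{H(\Phi)}{\mu},\qquad B=\frac{70\,r\nu(\nu+1)}{\eps}.
\]
Then $\{x\in X(\Kbar):\h(x)<(1-\eps)\mu\}$ lies on a hypersurface of degree at most $B(\delta+R\,\ell(BR))$ that does not contain $X$. In particular it lies in a subvariety $Z\subsetneq X$ with
\[
\deg Z\le B\,\deg X\,\bigl(\deg X+R\,\ell(BR)\bigr).
\]
If $K$ is a number field or the function field of a curve, the same holds with $\mu$ equal to the essential minimum of $\h$ on $X$.
\end{theorem}

No threshold above the essential minimum is possible. Compared with \eqref{eq:MY}, the exponent $N+1$ drops to $1$, up to a logarithm, and the ratio of heights now multiplies $\deg X$ instead of $(\deg X)^2$. The numerical coefficient of $(\deg X)^2$ is larger than in \eqref{eq:MY}; we have not optimized it. By \cite{Fak03}, the theorem applies to any polarized endomorphism once the polarization is replaced by a power.

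\begin{example}
Let $X\subset\bP^2$ be a curve of degree $D$ with $\h(X)>0$. Letting $\eps\to1$, we find that $X$ has at most
\[
420\,D\,\bigl(D+R\,\ell(420R)\bigr)
\]
preperiodic points. If $\h(X)\ge H(\Phi)\ell(D)/D$, this is $O(D^2)$ with an absolute constant, because $\ell(st)\le\ell(s)\ell(t)$. For fixed $\Phi$, at the lower end of this range, \eqref{eq:MY} has order $D^5/\ell(D)^3$.
\end{example}

Before \cite{MY25}, results of this type were proved by David--Philippon for tori \cite{DP99}. The diagonal of $(\bP^1)^2$ was treated by DeMarco--Krieger--Ye \cite{DKY20,DKY22} and Gauthier \cite{Gau24}, using potential theory on $\bP^1$. Error terms of size $(\log n)/n$ are familiar there from Favre--Rivera-Letelier \cite{FRL06} and Baker \cite{Bak06}. Yap \cite{Yap24} proved quantitative equidistribution in higher dimension, and Hultberg \cite[Corollary 2.6.11]{Hul26} obtained a uniform Zhang inequality for certain families by ultraproduct methods.

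The proof in \cite{MY25} replaces $X$ by a high iterate, which increases the degree. We stay on $X$. The main new step is Proposition \ref{equations}: $X$ is generically cut out by equations whose height involves $H(\Phi)\log\delta$, where the Chow form would give $H(\Phi)\deg X$. This is what separates the two terms in Theorem \ref{main}. The construction uses Siegel's lemma at small points, as in Amoroso--David \cite{AD03}, and forms built from iterates, as in Baker, Looper and Yap \cite{Bak06,Loo24,Yap24}.

The remaining steps follow known patterns. A theorem of Balla\"y \cite{Bal21} provides a small section of uncontrolled degree. Our equations give an Eisenstein estimate, which forces this section to vanish to high order at small points, as in Bombieri's proof of the Mordell conjecture \cite[Chapter 11]{BG06}. We then trade high multiplicity for low degree, in the manner of Waldschmidt and Skoda, using the bounds for symbolic powers in \cite{ELS01,HH02}.

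\subsection{Sharpness}

It is noted in \cite{MY25} that the term $(\deg X)^2$ is needed. The second term is needed too, and in positive characteristic so is its logarithm.

\begin{theorem}\label{sharp}
Let $K$ be a number field or the function field of a curve, and let $r\ge1$. Put $d=2$ if $\operatorname{char}K=0$, and $d=p$ if $\operatorname{char}K=p>0$. There is $\kappa=\kappa(r,d)>0$ with the following property. For every integer $D\ge1$ and every real $R\ge1$, there are an integer $N$, an endomorphism $\Phi$ of $\bP^N_{\Kbar}$ of degree $d$, and an irreducible subvariety $X$ of dimension $r$, such that
\[
\nu\le r+1,\qquad\deg X\le D,\qquad\h(X)>0,\qquad H(\Phi)\le R\,\frac{\h(X)}{r+1},
\]
and the closure of the set of preperiodic points of $X$ has at least
\[
\begin{cases}
\kappa\,D\,(D+R)&\text{if }\operatorname{char}K=0,\\
\kappa\,D\,(D+R\,\ell(R))&\text{if }\operatorname{char}K>0
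\end{cases}
\]
irreducible components of dimension $r-1$.
\end{theorem}

For instance, take $K=\overline{\mathbb F}_p(T)$ and $d=p$. The largest number of preperiodic points on a plane curve of degree at most $D$, positive height and height ratio at most $R$ has order exactly $D(D+R\,\ell(R))$.

\subsection{Further questions}

Mavraki and Yap expect that, apart from some natural exceptions, $\deg Z$ is bounded in terms of $N$, $d$ and $\deg X$ alone. We neither prove nor disprove this. Theorem \ref{sharp} does not contradict it, since there $N$ grows like a power of $\log R$. See \cite{JY26,GT26} for recent uniform results on special classes of maps. Already for lines in $\bP^3$, Example \ref{P3} shows that an exponent below $1$ on the ratio of heights would require a constant that grows faster than exponentially in $d$. We also leave open the following.

\begin{question}
Can the factor $\ell(BR)$ be removed from Theorem \ref{main} in characteristic zero, for fixed $\eps$ and with a larger $B$?
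\end{question}

\subsection{Structure of the article}

Section \ref{sec:heights} collects what we need about heights. In \S\ref{sec:equations} we construct the equations of small height. Theorem \ref{main} is proved in \S\ref{sec:proof}, and Theorem \ref{sharp} in \S\ref{sec:sharp}.

\section{Heights}\label{sec:heights}

\subsection{Heights of points}

We write $\sum_v$ for the usual weighted sum over the places of a finite extension of $K$ over which all the data are defined. Thus the product formula holds, and the Weil height of a point with lift $z$ is $\sum_v\log\|z\|_v$, where $\|\cdot\|_v$ is the maximum norm. Put $\tau_v=1$ if $v$ is archimedean and $\tau_v=0$ otherwise, so that $\sum_v\tau_v=\tau$. Local estimates take place over a field $\Omega_v$. It is $\mathbb C$ if $v$ is archimedean, and otherwise a complete algebraically closed extension with value group $\mathbb R_{>0}$.

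Fix a homogeneous lift $F$ of $\Phi$. On $\Omega_v^{N+1}\setminus\{0\}$ put
\[
G_v(z)=\lim_{j\to\infty}d^{-j}\log\|F^j(z)\|_v,\qquad g_v=G_v-\log\|\cdot\|_v,\qquad C_v=\sup g_v-\inf g_v,
\]
and let $G_v(0)=-\infty$. Then $G_v\circ F=dG_v$, we have $g_v=0$ for almost all $v$, and $\h(x)=\sum_vG_v(z)$ for any lift $z$ of $x$. Define
\begin{equation}\label{eq:H}
H_v=(d+1)C_v+\tau_v\log(6d),\qquad H=H(\Phi)=\sum_vH_v.
\end{equation}
Ingram's estimates \cite[Lemma 6]{Ing22}, summed as in the proof of \cite[Proposition 4.1]{MY25}, give $(d-1)\sum_vC_v\le(N+1)d^Nh(\Phi)+2c_2(N,d)$. This implies \eqref{eq:Hh}.

At $z=(1,0,\dots,0)$ the sum $\sum_vg_v(z)$ is a canonical height, so $\sum_v\sup g_v\ge0$. Hence
\begin{equation}\label{eq:inf}
-\sum_v\inf g_v\le\frac H{d+1},\qquad\text{and so}\qquad h\le\h+\frac H3.
\end{equation}

The next lemma is an explicit form of the H\"older continuity of $G_v$.

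\begin{lemma}\label{holder}
Let $j\ge0$ be an integer and let $z\neq0$. If $\|w-z\|_v\le e^{-jH_v}\|z\|_v$, then $G_v(w)\le G_v(z)+H_v/(3d^j)$.
\end{lemma}

\begin{proof}
We have $\log\|F(y)\|-d\log\|y\|=d\,g_v(y)-g_v(F(y))$. Therefore, for all $y$,
\[
\|F(y)\|\le e^{(d+1)C_v}\,\|F(z)\|\,(\|y\|/\|z\|)^d .
\]
If $\|u\|\le\|z\|$, it follows that $F(z+tu)-F(z)$ has norm at most $6^{\tau_v}e^{(d+1)C_v}\|F(z)\|$ for $|t|\le d^{-\tau_v}$. By the Schwarz lemma, for $0<\rho\le e^{-H_v}$,
\[
\|w-z\|\le\rho\|z\|\quad\Longrightarrow\quad\|F(w)-F(z)\|\le e^{H_v}\rho\,\|F(z)\|.
\]
Applying this $j$ times gives $\|F^j(w)\|\le2^{\tau_v}\|F^j(z)\|$. Thus $d^j(G_v(w)-G_v(z))\le C_v+\tau_v\log2\le H_v/3$.
\end{proof}

\subsection{Heights of varieties and of forms}

The functions $G_v$ define a semipositive adelic metric on $O(1)$. As in \cite{MY25}, $\h(X)$ is its arithmetic self-intersection number on $X$, divided by $\deg X$. The essential minimum $\zeta(X)$ is the infimum of the $\theta$ for which $\{x\in X(\Kbar):\h(x)\le\theta\}$ is Zariski dense in $X$.

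Let $s$ be a form of degree $m$ that does not vanish identically on an irreducible subvariety $Y$. Put
\[
\|s\|_{Y,v}=\sup_z|s(z)|_v\,e^{-mG_v(z)},\qquad\fh_Y(s)=\sum_v\log\|s\|_{Y,v},
\]
where $z$ runs over the nonzero $\Omega_v$-points of the cone over $Y$. Almost all terms of the sum vanish.

\textbf{From now on $K$ is a number field or the function field of a curve}, except in the last paragraph of \S\ref{sec:proof}. Then Zhang's inequalities read
\begin{equation}\label{eq:zhang}
\frac{\h(X)}{r+1}\le\zeta(X)\le\h(X);
\end{equation}
see \cite[Theorem 1.10]{Zha95} and \cite[Proposition 5.10]{Gub08}.

\begin{proposition}\label{ballay}
For every $\theta<\zeta(X)$ there is a form $s$ of some degree $m\ge1$, not identically zero on $X$, with $\fh_X(s)\le-m\theta$.
\end{proposition}

\begin{proof}
Consider a big line bundle $L$ with a semipositive adelic metric on a normal projective variety. Balla\"y's theorem \cite[Theorem 1.2]{Bal21} says that its essential minimum equals its asymptotic maximal slope. So for $\theta'$ below the essential minimum, some $L^{\otimes m}$ has a nonzero section $\tilde s$ with $\sum_v\log\|\tilde s\|_{v,\sup}\le-m\theta'$.

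Apply this to the normalization of $X$, with $\theta<\theta'<\zeta(X)$. Its section ring is a finite birational extension of the homogeneous coordinate ring of $X$. If $f$ is a nonzero homogeneous element of the conductor, then $s=f\tilde s^k$ works for large $k$.
\end{proof}

\section{Equations of small height}\label{sec:equations}

In this section and the next we write $\zeta=\zeta(X)$ and assume $\zeta>0$. Let $\Lambda\simeq\bP^\nu$ be the linear span of $X$, and let $S$ be its homogeneous coordinate ring. Let $I\subset S$ be the ideal of $X$, and let $A=S/I$. Put
\[
\sigma=\nu+1\ge2,\qquad c=\nu-r,\qquad q=\sigma\delta.
\]
By the definition of $\delta$, the gradients of the forms in $I_\delta$ span a space of dimension $c$ over $\operatorname{Frac}A$. The inequality $\delta\le\deg X$ is classical: the cones over $X$ that are hypersurfaces cut out $X$ scheme-theoretically at its smooth points \cite[proof of Theorem 1]{Mum70}. Our aim is the following.

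\begin{proposition}\label{equations}
There are $P_1,\dots,P_c\in I_q$ whose gradients are linearly independent over $\operatorname{Frac}A$ and which satisfy
\[
\fh_\Lambda(P_i)\le\sigma\bigl(3\delta\zeta+7H\ell(\delta)\bigr).
\]
\end{proposition}

\subsection{The absolute Siegel lemma}

Let $h_1$ and $h_2$ be the heights defined with the $\ell^1$ and $\ell^2$ norms at the archimedean places. Let $W\subset\Kbar^M$ be a subspace of dimension $w\ge1$, and let $\eta>0$. The absolute Siegel lemma gives a nonzero $\lambda\in W$ with
\[
h_2(\lambda)\le\frac{h_2(W)}w+\frac\tau2\log w+\eta;
\]
see \cite[Lemme 4.7]{DP99} for number fields and \cite{RT96} for function fields. Suppose that $W$ is defined by at most $a<M$ linear equations, each of Weil height at most $h_0$, where $h_0\ge0$. Duality and Hadamard's inequality give $h_2(W)\le a(h_0+\frac\tau2\log M)$. Hence
\begin{equation}\label{eq:siegel}
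h_1(\lambda)\le\frac a{M-a}\Bigl(h_0+\frac\tau2\log M\Bigr)+\tau\log M+\eta.
\end{equation}

\subsection{The Hilbert function and a spanning set}

\begin{lemma}\label{hilbert}
We have $\dim A_q\le2.8\dim A_{q-\delta}$ and $\tau\log\dim S_q\le\sigma H\ell(\delta)$.
\end{lemma}

\begin{proof}
The standard monomials for a monomial order form a basis of $A$ that is closed under division. Let each standard monomial $t^\alpha$ of degree $i+1$ send the weight $\alpha_l$ to $t^\alpha/t_l$, for every $l$ with $\alpha_l>0$. It sends $i+1$ in total, and a monomial of degree $i$ receives at most $i+\sigma$. So $\dim A_{i+1}\le(1+\frac\nu{i+1})\dim A_i$. Since $q-\delta=\nu\delta$, the product of the $\delta$ relevant factors is less than $e<2.8$.

For the second claim, $\dim S_q\le\binom{q+\sigma}{\sigma}\le(6\delta)^\sigma$ and $H\ge\tau\log(6d)$.
\end{proof}

The next lemma is a variant of Looper's construction \cite{Loo24}.

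\begin{lemma}\label{span}
There are real numbers $m_v$, almost all zero, with $\sum_vm_v\le\sigma H\ell(\delta)$, such that $S_q$ is spanned by forms $b$ satisfying $\log\|b\|_{\Lambda,v}\le m_v$ for all $v$.
\end{lemma}

\begin{proof}
The coordinates of $F^k$ have no common zero on $\Lambda$. So $\sigma$ general linear combinations of them form a regular sequence in $S$, and the ideal they generate contains $S_i$ for $i>\sigma(d^k-1)$.

Start with $i=q$. While $i>0$, choose $k\ge0$ with
\[
\sigma(d^k-1)<i\le\sigma(d^{k+1}-1),
\]
write $S_i$ as the sum of the products of $S_{i-d^k}$ with the coordinates of $F^k$, and replace $i$ by $i-d^k$. Only values of $k$ with $d^k\le\delta$ occur, each at most $\sigma(d-1)$ times. Thus $S_q$ is spanned by products of exactly $u$ coordinates of iterates, where $u\le\sigma(d-1)\ell(\delta)$.

Since $\log\|F^k(z)\|_v\le d^kG_v(z)-\inf g_v$, we may take $m_v=-u\inf g_v$. Now use \eqref{eq:inf}.
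\end{proof}

\subsection{Construction of the equations}

\begin{proof}[Proof of Proposition \ref{equations}]
Suppose that $P_1,\dots,P_i$ have been found, with $0\le i<c$. Some $P_0\in I_\delta$ has gradient outside the span of their gradients. So there is a $\Kbar$-linear derivation $\partial:S\to\operatorname{Frac}A$ with
\[
\partial P_1=\dots=\partial P_i=0,\qquad\partial P_0\ne0.
\]
It suffices to find $P\in I_q$ of the required height with $\partial P\ne0$.

Put $a=\dim A_q$, $a'=\dim A_{q-\delta}$ and $M=a+a'$. Consider the $\Kbar$-linear map
\[
\Theta:S_q\to A_q\oplus\operatorname{Frac}A,\qquad P\mapsto(P\bmod I,\ \partial P).
\]
Its first component is onto, and $\Theta(QP_0)=(0,Q\,\partial P_0)$ for $Q\in S_{q-\delta}$. So $\Theta$ has rank at least $M$. Choose forms $b_1,\dots,b_M$ from Lemma \ref{span} whose images are linearly independent. Then every nontrivial combination $P=\sum\lambda_jb_j$ that lies in $I$ has $\partial P\neq0$.

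The points of $X$ with $\h\le1.05\,\zeta$ are Zariski dense. We can therefore choose $a$ of them such that a form in $S_q$ vanishing at all of them lies in $I$. For such a point $x$, with lift $z$, the linear equation $\sum\lambda_jb_j(z)=0$ is either trivial or has height at most
\[
\sum_v\bigl(m_v+qG_v(z)\bigr)\le h_0:=\sigma H\ell(\delta)+1.05\,q\zeta.
\]
Take a solution $\lambda\neq0$ satisfying \eqref{eq:siegel} with $\eta=0.06\,q\zeta$. By Lemma \ref{hilbert},
\[
\fh_\Lambda(P)\le h_1(\lambda)+\sum_vm_v\le2.8\,h_0+2.4\,\sigma H\ell(\delta)+\eta+\sigma H\ell(\delta)\le3q\zeta+7\sigma H\ell(\delta).\qedhere
\]
\end{proof}

\section{The quantitative fundamental inequality}\label{sec:proof}

We will deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{degree n}
For every integer $n\ge1$ there is a form of degree at most $n$, not identically zero on $X$, that vanishes at every $x\in X(\Kbar)$ with
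\begin{equation}\label{eq:small}
\h(x)<\zeta-\frac{35\,r\nu\sigma}{n}\bigl(\delta\zeta+H\ell(n)\bigr).
\end{equation}
\end{theorem}

\subsection{An implicit function theorem}

Write $w=(w',w'')\in\Omega_v^c\times\Omega_v^{r+1}$.

\begin{lemma}\label{ift}
Let $c\ge1$, and let $f:\Omega_v^\sigma\to\Omega_v^c$ be a polynomial map with $f(0)=0$ and $\|f\|\le1$ on the closed unit polydisc. Suppose that $\Delta=|\det(\partial f/\partial w')(0)|$ is nonzero, and put $\gamma=\Delta^2(3c)^{-2\tau_v}$. Then $\gamma\le1$. The formal solution $w'=\varphi(w'')$ of $f=0$ with $\varphi(0)=0$ converges for $\|w''\|<\gamma$, and satisfies $\|\varphi\|\le1$ there.
\end{lemma}

\begin{proof}
Write $f(w)=L'w'+L''w''+f_2(w)$, where $f_2$ has order at least $2$.

If $v$ is non-archimedean, then $f$ has integral coefficients, so $\Delta\le1$. Put $a=\det L'$. Substitute $w'=ay'$ and $w''=a^2y''$, and multiply the equation by $a^{-2}\operatorname{adj}(L')$. It becomes $y'=f^*(y',y'')$, where $f^*$ is integral and has no constant term and no term linear in $y'$ alone. So $y'$ is a power series in $y''$ with integral coefficients, as required.

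If $v$ is archimedean, the Schwarz lemma shows that the rows of $(L',L'')$ have $\ell^1$ norm at most $1$, and that $\|f_2(w)\|\le2\|w\|^2$ on the unit polydisc. All minors of $L'$ then have modulus at most $1$. Hence $\Delta\le1$ and $\|L'^{-1}\|\le b:=c/\Delta$. For $\|w''\|<\gamma=1/(9b^2)$ and $\|w'\|<1/(4b)$ we get
\[
\|w'-L'^{-1}f(w)\|\le b\Bigl(\frac1{9b^2}+\frac1{8b^2}\Bigr)=\frac{17}{18}\cdot\frac1{4b}.
\]
By the Earle--Hamilton fixed point theorem, the iterates of $0$ under $w'\mapsto w'-L'^{-1}f(w)$ converge to a fixed point. They are bounded holomorphic functions of $w''$ vanishing at $0$. So the limit is holomorphic, and it equals $\varphi$.
\end{proof}

\subsection{Multiplicities at small points}

Choose points $x_1,\dots,x_\sigma$ of $X$ that span $\Lambda$ and have $\h(x_l)\le2\zeta$. Their lifts $z_1,\dots,z_\sigma$ form a basis of the cone over $\Lambda$; let $t_1,\dots,t_\sigma$ be the dual coordinates. After reordering, the form
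\[
J=\det(\partial P_i/\partial t_l)_{1\le i,l\le c}
\]
does not vanish identically on $X$, where the $P_i$ come from Proposition \ref{equations}. If $c=0$ we take $J=1$. We have $\deg J\le\nu\sigma\delta$. Where $J\neq0$, the variety $X$ is smooth and is locally defined by the $P_i$.

\begin{proposition}\label{mult}
Let $n\ge q$ and put $E=\delta\zeta+H\ell(n)$. Let $x\in X(\Kbar)$ satisfy $J(x)\ne0$ and $\h(x)\le\zeta$. Then every nonzero $s\in A_m$ satisfies
\[
17\,\nu\sigma E\,\ord_x(s)\ge-\fh_X(s)-m\Bigl(\h(x)+\frac H{3n}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $z$ be a lift of $x$, and let $j=\lceil\log_dn\rceil\le\ell(n)$. Put
\[
\rho_{l,v}=\sigma^{-\tau_v}e^{-jH_v}\frac{\|z\|_v}{\|z_l\|_v},\qquad\omega_v=G_v(z)+\frac{H_v}{3n}.
\]
By Lemma \ref{holder}, $G_v\le\omega_v$ on the polydisc $\mathcal D_v=\{z+\sum t_lz_l:|t_l|_v\le\rho_{l,v}\}$. Since $H\ge\tau\log12$, we have $\tau\log\sigma\le\sigma H/6$. Together with \eqref{eq:inf} this gives
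\begin{equation}\label{eq:rho}
\sum_v\log\frac1{\rho_{l,v}}=\tau\log\sigma+jH+h(x_l)-h(x)\le\frac{\sigma H}6+H\ell(n)+2\zeta+\frac H3\le\sigma E.
\end{equation}

Suppose $c\ge1$. Rescale $\mathcal D_v$ to the unit polydisc, and divide $P_i$ by a scalar of absolute value $\|P_i\|_{\Lambda,v}e^{q\omega_v}$. Then Lemma \ref{ift} applies with
\[
\Delta_v=|J(z)|_v\prod_{i=1}^c\frac{\rho_{i,v}}{\|P_i\|_{\Lambda,v}\,e^{q\omega_v}},
\]
and yields a radius $\gamma_v$. We have $q\sum_v\omega_v\le\sigma\delta\zeta+H/3$. So the product formula, \eqref{eq:rho} and Proposition \ref{equations} give
\[
\sum_v\log\frac1{\Delta_v}\le c\Bigl(\sigma E+\sigma\bigl(4\delta\zeta+7H\ell(\delta)\bigr)+\frac H3\Bigr)\le\Bigl(8+\frac16\Bigr)c\sigma E.
\]
Also $\tau\log(3c)\le cH/2\le c\sigma E/4$. Therefore
\begin{equation}\label{eq:gamma}
\sum_v\log\frac1{\gamma_v}\le17\,c\sigma E.
\end{equation}
If $c=0$ we put $\gamma_v=1$, and \eqref{eq:gamma} still holds.

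Take $t''=(t_{c+1},\dots,t_\sigma)$, centred at $z$, as local coordinates on the cone over $X$. Expand $s=\sum\xi_\alpha t''^\alpha$. The coefficients $\xi_\alpha$ lie in $\Kbar$ and do not depend on $v$. Choose $\alpha$ with $\xi_\alpha\neq0$ and $|\alpha|=\ord_x(s)$.

At the place $v$, the formal parametrization of the cone converges for $|t_l|_v<\gamma_v\rho_{l,v}$ and takes values in $\mathcal D_v$. It satisfies the equations of $I$ formally, so its values lie on the cone. Cauchy's inequality gives
\[
\log|\xi_\alpha|_v\le\log\|s\|_{X,v}+m\omega_v+\sum_{l>c}\alpha_l\log\frac1{\gamma_v\rho_{l,v}}.
\]
Sum over $v$. The left side sums to zero. The claim follows from \eqref{eq:rho} and \eqref{eq:gamma}, since $17c+1\le17\nu$.
\end{proof}

\subsection{Proof of Theorems \ref{degree n} and \ref{main}}

We use the following case of a theorem of Hochster and Huneke, valid in every characteristic.

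\begin{theorem}[{\cite[Theorem 1.1(c)]{HH02}}]\label{HH}
Let $A$ be a finitely generated domain over an algebraically closed field, with Jacobian ideal $\mathcal J$. Let $\mathfrak a$ be an ideal whose associated primes have height $r$. Then the symbolic powers of $\mathfrak a$ satisfy $\mathcal J^{k+1}\mathfrak a^{(rk)}\subset\mathfrak a^k$ for all $k\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{degree n}]
If $n\le35r\nu\sigma\delta$, no point satisfies \eqref{eq:small}. So assume $n>35r\nu\sigma\delta$. Let $\Sigma$ be the set of points that satisfy \eqref{eq:small} and $J(x)\ne0$. If $\Sigma$ is empty, the form $J$ works.

Otherwise, use Proposition \ref{ballay} to choose a nonzero $s\in A_m$ with $\fh_X(s)\le-m(\zeta-E/n)$. For $x\in\Sigma$, Proposition \ref{mult} gives
\[
17\,\nu\sigma E\,\ord_x(s)\ge\frac mn\Bigl(35\,r\nu\sigma E-E-\frac H3\Bigr)\ge\frac mn\cdot34\,r\nu\sigma E.
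\]
Thus $\ord_x(s^n)\ge2mr$.

Choose a nonempty finite set $\Sigma_0\subset\Sigma$ such that every form of degree at most $n$ vanishing on $\Sigma_0$ vanishes on $\Sigma$. Let $\mathfrak a\subset A$ be the homogeneous ideal of $\Sigma_0$. Its associated primes have height $r$, and $s^n\in\mathfrak a^{(2mr)}$. The form $J$ lies in the Jacobian ideal of $A$. So Theorem \ref{HH} gives
\[
0\ne J^{2m+1}s^n\in\mathfrak a^{2m}.
\]
Hence $\mathfrak a$ contains a nonzero form $f$ with
\[
\deg f\le\frac{(2m+1)\deg J+mn}{2m}\le\frac n2+2\deg J.
\]
The form $fJ$ has degree at most $n/2+3\nu\sigma\delta\le n$, and it vanishes at all points satisfying \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $K$ be a number field or the function field of a curve. By \eqref{eq:zhang}, both choices of $\mu$ satisfy $0<\mu\le\zeta$, so $H\le R\zeta$. Let $n=\lfloor B(\delta+R\ell(BR))\rfloor\ge140$. If $R>0$, the inequality $\log y\le y/e$ gives
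\[
\ell(n)\le\ell(BR)+\log_d\frac n{BR}\le\ell(BR)+\frac{0.54\,n}{BR}.
\]
So for all $R\ge0$ we have $\frac B2(\delta+R\ell(n))\le\frac{n+1}2+0.27n\le n$. Therefore
\[
\frac{35\,r\nu\sigma}n\bigl(\delta\zeta+H\ell(n)\bigr)\le\frac{\eps B}{2n}\bigl(\delta+R\ell(n)\bigr)\zeta\le\eps\zeta.
\]
Theorem \ref{degree n} now provides the hypersurface, and B\'ezout's theorem bounds $\deg Z$.

Finally, let $K$ have transcendence degree at least $2$. We use Gubler's generic curve, in the form established in \cite[\S4.2]{MY25}. It gives a function field of a curve $K''\supset K$. The places of $K''$ that are nontrivial on $K$ correspond to the places of $K$, with the same weights, and canonical heights of points and subvarieties are preserved. At the other places $\Phi$ has good reduction, so $H(\Phi)$ is preserved too. We thus obtain the required form over $\overline{K''}$. Vanishing on $X$, and vanishing on a set of $\Kbar$-points, are linear conditions defined over $\Kbar$. So such a form exists over $\Kbar$.
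\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

The goal of this section is to prove Theorem \ref{sharp}. We first turn long compositions of polynomial maps into single endomorphisms.

\subsection{Programs}

For a vector or matrix $z$, let $z^{(d)}$ be obtained by raising each entry to the $d$-th power. A \emph{program} of length $k$ is a sequence of maps $f_j(z)=z^{(d)}+M_jz$ on some $\bA^w$, for $0\le j<k$, where the $M_j$ are matrices over $\Kbar$. Its \emph{height} is $\sum_v\log\max_j\{1,\|M_j\|_v\}$, taken with operator norms. It \emph{computes} the polynomial $P$ if
\[
f_{k-1}\circ\dots\circ f_0(x,0,\dots,0)=(P(x),0,\dots,0).
\]
In that case $P$ is monic of degree $d^k$.

\begin{lemma}\label{program}
Suppose that $P$ and $Q$ are computed by programs of length $k$ whose heights have sum at most $h_0$. Let $\beta\in\Kbar^\times$, and let $X\subset\bP^2$ be an irreducible component of the curve $Q(y)=\beta P(x)$. Then there are a linear embedding $\bA^2\subset\bA^N$ and a polynomial map $\Phi$ of $\bA^N$, extending to an endomorphism of $\bP^N$ of degree $d$, such that
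\[
H(\Phi)\le9h_0+\tau\log(2^9\cdot6d),\qquad\h(X)\ge\frac{h(\beta)}{d^k}.
\]
Every affine point of $X$ with $P(x)=0$ is preperiodic.
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_{k-1}$ be the product of the two programs, acting on some $\bA^w$. On $\bA^N=(\bA^w)^k$ define
\[
\Phi(z_0,\dots,z_{k-1})=\bigl(f_{k-1}(z_{k-1}),f_0(z_0),\dots,f_{k-2}(z_{k-2})\bigr).
\]
Embed the plane by putting $x$ and $y$ in the two input coordinates of $z_0$, and $0$ elsewhere. If $P(x)=Q(y)=0$, then $\Phi^k(x,y)$ is the origin, which is fixed.

A lift of $\Phi$ is $F(u,z)=(u^d,\Pi(z^{(d)}+u^{d-1}Mz))$, where $\Pi$ is a permutation matrix and $M$ is block diagonal. Put $b_v=2^{\tau_v}\max\{1,\|M\|_v\}$, and let $\|(u,z)\|_v=1$. Clearly $\|F(u,z)\|_v\le b_v$. If $|u|_v^{d-1}\ge1/b_v$, then $\|F(u,z)\|_v\ge|u|_v^d\ge b_v^{-2}$. Otherwise $\|z\|_v=1$ and $\|u^{d-1}Mz\|_v<2^{-\tau_v}$, so $\|F(u,z)\|_v\ge2^{-\tau_v}\ge b_v^{-2}$. Telescoping gives $C_v\le3\log b_v/(d-1)$, which proves the bound for $H(\Phi)$.

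We bound $\h(X)$ by the points at infinity, as in \cite{DFR23} and \cite[\S5]{MY25}. Since $\log|u|_v\le G_v$, the section $u$ has norm at most $1$ at every place. By the induction formula for heights \cite{CLT09}, $\h(X)$ is then at least the average of $\h$ over the cycle $X\cdot\{u=0\}$. On $\{u=0\}$ the map $\Phi$ permutes $d$-th powers, so $\h=h$ there. The points of the cycle satisfy $y^{d^k}=\beta x^{d^k}$, so each has height $h(\beta)/d^k$.
\end{proof}

\subsection{A rescaled Carlitz polynomial}

Fix $T\in K$ with $h(T)>0$, taking $T=2$ if $K$ is a number field. Suppose in this subsection that $\operatorname{char}K=p=d$, and let $\psi(z)=z^p+Tz$ be the Carlitz polynomial. The logarithm in Theorem \ref{sharp} comes from the next lemma. It rescales the iterate $\psi^k$ by an element of height $k\,h(T)$, at a cost independent of $k$.

\begin{lemma}\label{carlitz}
Let $k\ge1$, $n=p^k$, $\alpha=1+T^{-k/n}$ and $\beta=\alpha^n=1+T^{-k}$. Then $Q(y)=\beta\,\psi^k(y/\alpha)$ is computed by a program of length $k$ and height at most $2h(T)$.
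\end{lemma}

\begin{proof}
Let $\cR$ be the $\mathbb F_p$-span of the $T^a$ with $a\in\mathbb Z[1/p]$. Let $\cR_+$ and $\cR_-$ be the subrings spanned by the $T^a$ with $a\ge0$ and $a\le0$. We give one recursion for $Q$ that is bounded at $T=\infty$ and one that is bounded at $T=0$, and then glue them.

First, let $U_l=\alpha^{p^l}\psi^l(y/\alpha)$. Then $U_0=y$, $U_k=Q$ and
\[
U_{l+1}=U_l^p+T\alpha^{p^{l+1}-p^l}U_l.
\]
The coefficients of this recursion lie in $T\cR_-$.

Second, write $Q=\sum_{i=0}^kb_iy^{p^i}$. By induction on $k$, the coefficient of $z^{p^i}$ in $\psi^k$ is divisible by $T^{k-i}$. Also $\alpha^{n-p^i}\in T^{-k}\cR_+$. So $b_i\in T^{-i}\cR_+$, and $a_i:=b_i^{1/p^i}$ lies in $T^{-1}\cR_+$. Put
\[
V_0=y,\qquad V_{l+1}=V_l^p+a_{k-l-1}V_0.
\]
Then $V_k=Q$.

Form the column vectors $U=(U_l)_{0\le l<k}$ and $V=(V_l)_{0\le l<k}$, and let $\mathbf e$ be the last standard basis vector. The two recursions say that
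\[
U^{(p)}=M_-U+Q\mathbf e,\qquad V^{(p)}=M_+V+Q\mathbf e,
\]
where $M_-$ has entries in $T\cR_-$ and $M_+$ has entries in $T^{-1}\cR_+$.

Both $U_l$ and $V_l$ are monic additive polynomials of degree $p^l$ over $\cR$. So $V=\Gamma U$ for a lower unitriangular matrix $\Gamma$ over $\cR$. In each row of $\Gamma$, working from right to left, remove the positive powers of $T$ by subtracting $\cR_+$-multiples of earlier rows. This gives $\Gamma_+\Gamma=\Gamma_-$, with $\Gamma_\pm$ lower unitriangular over $\cR_\pm$, which is a Birkhoff factorization. Put $W=\Gamma_+V=\Gamma_-U$. Since $\Gamma_\pm^{(p)}\mathbf e=\mathbf e$, for both signs we have
\[
W^{(p)}=\Gamma_\pm^{(p)}M_\pm\Gamma_\pm^{-1}\,W+Q\mathbf e.
\]

The entries $W_l$ are monic of degree $p^l$, hence linearly independent. So the two matrices coincide, and their entries lie in $\mathcal B=T\cR_-\cap T^{-1}\cR_+$. This is the span of the $T^a$ with $|a|\le1$. Put $W_k=Q$. Comparing degrees, we find
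\begin{equation}\label{eq:W}
W_{l+1}-W_l^p\in\mathcal BW_0+\dots+\mathcal BW_l\qquad(0\le l<k).
\end{equation}

Now define vectors of length $k$ by
\[
Y_j=(W_j,W_0,\dots,W_{j-1},0,\dots,0)\quad(0\le j<k),\qquad Y_k=(Q,0,\dots,0).
\]
Then $Y_0=(y,0,\dots,0)$. By \eqref{eq:W}, $Y_{j+1}=Y_j^{(p)}+M_jY_j$ for matrices $M_j$ with entries in $\mathcal B$. These have $\|M_j\|_v\le\max\{|T|_v,|T|_v^{-1}\}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We construct three families of plane curves.

\smallskip\noindent\emph{(a) Characteristic $p$.}
Let $D'=p^j$, with $j\le k$ and $k\ge1$. Keep the notation of Lemma \ref{carlitz}. Let $g$ be the $j$-th iterate of $x^p+x$, and let
\[
X:\ \psi^j(y/\alpha)=g(x).
\]
Modulo $T$, the polynomial $\psi^j(w)-g(x)$ reduces to $w^{D'}-g(x)$. This has the same degree and is absolutely irreducible by Eisenstein's criterion at $x=0$. So $X$ is irreducible of degree $D'$.

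The polynomial $P=\psi^{k-j}\circ g$ is computed by a program on $\bA^1$ of height at most $h(T)$, and $Q(y)=\beta P(x)$ on $X$. Since $\psi^k$ and $g$ have nonzero constant derivatives, $X$ has $D'p^k$ affine points with $P(x)=0$. We have $h(\beta)=k\,h(T)$. So Lemma \ref{program} gives $D'p^k$ preperiodic points, with
\[
H(\Phi)/\h(X)\le27\,p^k/k.
\]

\smallskip\noindent\emph{(b) Characteristic $0$.}
Let $D'=2^j\le m=2^{k-1}$, and let $\alpha^m=T$. Put $g(x)=x^{D'}+x^{D'/2}$, or $g(x)=x$ if $D'=1$. The curve
\[
X:\ y^{D'}=\alpha^{D'}g(x)
\]
is irreducible, because $g$ has a simple root. The polynomials $P=g^{2m/D'}-g^{m/D'}$ and $Q=y^{2m}-Ty^m$, where the exponents denote powers, are computed by programs on $\bA^1$ of length $k$ and heights $0$ and $h(T)$. On $X$ we have $Q=T^2P$.

The critical values of $g$ lie in $\{0,-1/4\}$, so $g(x)^{m/D'}=1$ has $m$ distinct solutions. Each gives $D'$ points of $X$. So Lemma \ref{program} gives $D'2^{k-1}$ preperiodic points, with $H(\Phi)\le22\,h(T)$ and
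\[
H(\Phi)/\h(X)\le11\cdot2^k.
\]

\smallskip\noindent\emph{(c) Curves of large height.}
Let $\Phi$ be the power map of $\bP^2$. Let $P$ and $Q$ be monic of degrees $D$ and $\max\{1,D-1\}$, each with distinct roots of unity as its roots. The curve $X:Q(y)=\beta P(x)$ is irreducible, since the degrees are coprime. It has at least $D^2/2$ preperiodic points. Off a finite set we have $\beta=Q(y)/P(x)$, so $\zeta(X)\to\infty$ as $h(\beta)\to\infty$. By \eqref{eq:zhang}, the ratio $H(\Phi)/\h(X)$ can be made arbitrarily small.

\smallskip
To pass to dimension $r$, add $r-1$ affine coordinates and let $\Phi'$ act on them by $d$-th powers. Let $X'$ be the closure of $X\times\bA^{r-1}$, which has $\nu\le r+1$. The new Green function is the maximum of $G_v$ and the logarithms of the absolute values of the new coordinates. As $g_v$ vanishes at the origin, $H(\Phi')\le H(\Phi)$. By \eqref{eq:zhang},
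\[
\hat h_{\Phi'}(X')\ge\zeta(X')\ge\zeta(X)\ge\h(X)/2>0.
\]
For each affine preperiodic $x\in X$, preperiodic points are dense in $\{x\}\times\bA^{r-1}$. They are not dense in $X'$, so each such $x$ gives a component of dimension $r-1$.

It remains to choose a curve with $H(\Phi)/\h(X)\le R/(2r+2)$ and enough preperiodic points. Put $R^*=R$ in characteristic $0$, and $R^*=R\,\ell(R)$ in characteristic $p$. Let $C_0$ be large in terms of $r$ and $d$. If $R^*\le C_0D$, use (c).

Otherwise use (a) or (b). Take $D'$ to be the largest power of $d$ not exceeding $D$, and take the largest $k$ for which the displayed bound on the ratio is at most $R/(2r+2)$. Then $d^k\gg_{r,d}R^*$. In particular $d^{k-1}\ge D$ when $C_0$ is large, so the construction applies. The number of preperiodic points is at least $D'd^{k-1}\gg_{r,d}D(D+R^*)$. \qed

\medskip
We end with an example in fixed dimension.

\begin{example}\label{P3}
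Let $K$ be the function field of a curve, and let $d\ge3$ be such that $d(d-1)\neq0$ in $K$. Let $\xi$ be a primitive $(d-1)$-th root of unity, and put $\chi(a)=(1+a+\dots+a^{d-2})/(d-1)$. The map
\[
\Phi(a,x,y)=\bigl(\xi a^d,\ x^d-\chi(a)x,\ y^d-T\chi(a)y\bigr)
\]
extends to $\bP^3$, and $h(\Phi)=h(T)$. Let $n=(d-1)d^{d-2}$ and $\alpha^n=T$, and let $X$ be the line $\{a=\xi,\ y=\alpha x\}$.

On $X$, the first $d-2$ iterations only raise $x$ and $y$ to $d$-th powers, and they end at $a=1$. So $\Phi^{d-1}$ sends the $n$ points of $X$ with $x^n=1$ to the periodic point $(\xi,0,0)$. As in Lemma \ref{program}, the point at infinity gives $\h(X)\ge h(T)/n$. Hence a bound $c(d)(1+h(\Phi)/\h(X))^b$ for the number of preperiodic points on lines, with $0\le b<1$, forces $c(d)\ge\frac12d^{(1-b)(d-2)}$.
\end{example}

\end{document}
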